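\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the exponential bound for an almost
monochromatic $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Sudakov proved that exponentially many vertices suffice to
force, in any edge-coloring with $k$ colors, a $K_4$ with at most two
colors. We give a short proof of their theorem, which estimates the
number of monochromatic stars in an extremal vertex set in two ways.
It shows that $2^{280k}$ vertices suffice for every $k$.
\end{abstract}

\section{Introduction}

Let $R(t;k)$ denote the {\it Ramsey number}, the smallest order of a
complete graph whose edges cannot be colored with $k$ colors without
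creating a monochromatic $K_t$. For fixed $t$, the classical
pigeonhole argument gives $R(t;k) \leq k^{O(k)}$. Whether this can be
improved to an exponential bound was open for a long time. The answer
is now known to be negative, as OpenAI recently showed that
$R(3;k) \geq k^{k/3-o(k)}$ (see \cite{St}).

Erd\H{o}s \cite{Er} asked what happens if the clique is allowed to
have a few colors instead of one. Call an edge-coloring of $K_n$ a
{\it $(p,q)$-coloring} if any $p$ vertices span at least $q$ colors,
and write $f(n,p,q)$ for the fewest colors such a coloring can have.
This function was studied systematically by Erd\H{o}s and Gy\'arf\'as
\cite{ErGy}, who showed that $f(n,p,p)$ grows polynomially in $n$.
Conlon, Fox, Lee and Sudakov \cite{CoFoLeSu} later proved that
$f(n,p,p-1)$ is subpolynomial.

Erd\H{o}s and Gy\'arf\'as singled out the case $p=4$, $q=3$. Write
$g(k)$ for the maximum $n$ such that $K_n$ has a $(4,3)$-coloring with
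at most $k$ colors. A construction of Mubayi \cite{Mu} gives
$g(k) \geq 2^{\Omega((\log k)^2)}$. In the other direction, Kostochka
and Mubayi \cite{KoMu} lowered the trivial estimate
$g(k)<R(4;k) \leq k^{O(k)}$ to $(\log k)^{O(k)}$. Building on their
work, Fox and Sudakov \cite{FoSu} proved that $g(k)<2^{2000k}$ for
$k>2^{100}$. To our knowledge, theirs is the only previous proof of an
exponential bound. Here we give a simpler one, which also has a
smaller constant and needs no assumption on $k$.

\begin{theorem}\label{main}
Every positive integer $k$ satisfies $g(k)<2^{280k}$.
\end{theorem}

The proof in \cite{FoSu} establishes a recursion with two parameters
and two branches. It follows this recursion through about $\log^* k$
scales, keeping track of the losses along each branch, and ends with a
separate Ramsey-type argument for the smallest scale. We replace all
of this by one inequality, which telescopes from a trivial base case.
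Its proof does not require finding a popular color, a set of vertices
of large degree, or a set whose small subsets all have many common
neighbors.

Section \ref{sec:proof} contains the proof, which is self-contained,
and Section \ref{sec:remarks} has a few further comments. Logarithms
are to base $2$. The constants were chosen to keep the calculations
short.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

A clique is {\it rainbow} if no two of its edges have the same color.
We keep two ideas from the argument of Fox and Sudakov \cite{FoSu},
which in turn grew out of \cite{KoMu}. One is to measure progress by
the order of the largest rainbow clique. The other is that, in a
$(4,3)$-coloring, two sets completely joined in one color span
disjoint sets of colors. Our union bound for the common neighborhood
of random vertices is the one that underlies dependent random choice
(see \cite{FoSu1}). The new ingredients are the weight defined below
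and the double count in a set of maximum weight.

Fix a $(4,3)$-coloring $c$ of $K_n$ with colors $1,\ldots,k$. We may
assume that $n \geq 4$, and hence that $k \geq 3$. Since vertices will
be sampled with repetition, we also put $c(x,x)=0$. For a vertex set
$U$, let $\chi(U)$ be the number of colors among $1,\ldots,k$ that
appear inside $U$, and define the {\it weight} of $U$ by
$$w(U)=|U|\,n^{-\chi(U)/(2k)}.$$
For a positive integer $t$, let $W(t)$ be the maximum weight of a set
containing no rainbow $K_{t+1}$. Clearly $1 \leq W(t) \leq n$. Every
edge is a rainbow $K_2$, while there are too few colors for a rainbow
$K_{k+1}$. As the whole vertex set has weight at least $\sqrt n$, we
get
\begin{equation}\label{ends}
W(1)=1 \qquad \mbox{and} \qquad W(t) \geq \sqrt{n}
\quad \mbox{for } t \geq k.
\end{equation}

It is therefore enough to show that $W$ grows slowly. To compare
$W(t)$ with $W(s)$ for $s<t$, we take a set attaining $W(t)$ and
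consider the probability that a random star in it is monochromatic.
The absence of a rainbow $K_{t+1}$ bounds this probability from below,
and the maximality of the weight bounds it from above by
$(k+2)W(s)/W(t)$.

We begin with the lower bound, which holds for any edge-coloring. It
is a version of the familiar fact that a coloring with small color
degrees has large rainbow cliques (see \cite{AlJiMiPr} and
\cite[Lemma 2.1]{FoSu}).

\begin{lemma}\label{stars}
Let $t \geq 2$ and $h \geq 1$ be integers, and let $U$ be a nonempty
set containing no rainbow $K_{t+1}$. If $x,y_0,\ldots,y_h$ are
independent uniformly random vertices of $U$, then
$${\bf Pr}\big(c(x,y_0)=\cdots=c(x,y_h)\big) \geq t^{-4h}.$$
\end{lemma}

\begin{proof}
For $0 \leq i \leq k$, let $p_i(x)$ be the fraction of vertices
$y \in U$ with $c(x,y)=i$, and let $\rho=\sum_i \mathbb{E}[p_i(x)^2]$.
Sample $z_0,\ldots,z_t \in U$ independently and uniformly. Two of the
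${t+1 \choose 2} \leq t^2$ values $c(z_a,z_b)$ with $a<b$ always
coincide. This is the hypothesis if the sampled vertices are distinct,
and if $z_a=z_b$, then $c(z_a,z_e)=c(z_b,z_e)$ for any third index
$e$. Two pairs of indices give the same value with probability $\rho$
if they share one index, and with probability
$\sum_i (\mathbb{E}[p_i(x)])^2 \leq \rho$ if they are disjoint. By the
union bound, $\rho \geq t^{-4}$.

Given $x$ and $y_0$, each of $y_1,\ldots,y_h$ independently satisfies
$c(x,y_j)=c(x,y_0)$ with probability $q=p_{c(x,y_0)}(x)$. Since
$\mathbb{E}[q]=\rho$, convexity shows that the probability in the
statement is $\mathbb{E}[q^h] \geq \rho^h \geq t^{-4h}$.
\end{proof}

Bounding the same probability from above gives the inequality we need.

\begin{lemma}\label{growth}
If $s,t$ are integers with $1 \leq s \leq k$ and $t>s$, then
$W(t) \leq t^{35k/s}\,W(s)$.
\end{lemma}

\begin{proof}
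Put $\delta=W(s)/W(t) \geq 1/n$ and $h=\lceil 6k/s \rceil \leq 7k/s$.
Let $U$ be a set of weight $W(t)$ containing no rainbow $K_{t+1}$.
Every $B \subseteq U$ satisfies $w(B) \leq W(t)$ and
\begin{equation}\label{ratio}
\frac{|B|}{|U|}=\frac{w(B)}{W(t)}\; n^{-(\chi(U)-\chi(B))/(2k)}.
\end{equation}
For $A \subseteq U$ and $0 \leq i \leq k$, let $N_i(A)$ be the set of
$v \in U$ such that $c(a,v)=i$ for all $a \in A$. Choose
$x,y_0,\ldots,y_h \in U$ as in Lemma \ref{stars}, and let
$Y=\{y_0,\ldots,y_h\}$. Call $Y$ {\it bad} if some $N_i(Y)$ contains a
rainbow $K_{s+1}$.

We first show that $Y$ is rarely bad. Fix a set $R \subseteq U$
forming a rainbow $K_{s+1}$. The set $N_0(R)$ is empty. For
$i \geq 1$, an edge of $R$ and an edge of $N_i(R)$ cannot have the
same color, since their four endpoints would span only that color and
$i$. Hence $N_i(R)$ misses at least ${s+1 \choose 2}$ of the colors of
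$U$, and (\ref{ratio}) gives
$$|N_i(R)| \leq n^{-s(s+1)/(4k)}\,|U|.$$
If $R \subseteq N_i(Y)$, then $i$ is determined by $y_0$, and
$y_1,\ldots,y_h$ all lie in $N_i(R)$. So the probability that
$R \subseteq N_i(Y)$ for some $i$ is at most
$n^{-hs(s+1)/(4k)} \leq n^{-3(s+1)/2}$. There are at most $n^{s+1}$
choices of $R$, and thus $Y$ is bad with probability at most
$n^{-(s+1)/2} \leq 1/n \leq \delta$.

If $Y$ is not bad, then each $N_i(Y)$ has weight at most $W(s)$, so by
(\ref{ratio}) it has at most $\delta |U|$ vertices. The event in Lemma
\ref{stars} says that $x$, which is independent of $Y$, lies in one of
these $k+1$ sets. Therefore
$$t^{-4h} \leq {\bf Pr}(Y \mbox{ is bad})+(k+1)\delta
\leq (k+2)\delta.$$
As $k+2 \leq 6k \leq th \leq t^h$, we conclude that
$1/\delta \leq t^{5h} \leq t^{35k/s}$.
\end{proof}

It remains to multiply these inequalities along the powers of two.

\begin{proof}[Proof of Theorem \ref{main}]
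Let $\ell=\lceil \log k \rceil$. For $1 \leq j \leq \ell$, Lemma
\ref{growth} applies with $s=2^{j-1}$ and $t=2^j$. Using (\ref{ends})
and $\sum_{j \geq 1} j/2^{j-1}=4$, we obtain
$$\sqrt{n} \leq W(2^{\ell})
=\prod_{j=1}^{\ell}\frac{W(2^j)}{W(2^{j-1})}
\leq \prod_{j=1}^{\ell} 2^{35kj/2^{j-1}}<2^{140k}.$$
Hence $n<2^{280k}$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

As in \cite{KoMu} and \cite{FoSu}, the $K_4$ produced by the argument
is a monochromatic four-cycle whose two diagonals share a color. The
earlier bounds on $g(k)$ can also be read off from Lemma \ref{growth}.
Going from $W(1)$ to $W(k)$ in one step gives $k^{O(k)}$, and stopping
once at $W(\lceil \log k \rceil)$ gives $(\log k)^{O(k)}$.

Fox and Sudakov suggested that $g(k)=2^{o(k)}$. We do not settle this,
but Lemma \ref{growth} shows that it would suffice to prove it for
colorings with no rainbow $K_{t+1}$, for each fixed $t$. Indeed, given
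$\varepsilon>0$, the tail of the product above yields
$\sqrt{n} \leq 2^{\varepsilon k}W(t)$ for some $t$ depending only on
$\varepsilon$. The special case would give a constant
$D=D(\varepsilon) \geq 1$ such that
$|U| \leq D\,2^{\varepsilon \chi(U)}$ whenever $U$ has no rainbow
$K_{t+1}$. Then either $n<2^{2\varepsilon k}$ or $W(t) \leq D$, and in
both cases $n \leq D^2\,2^{2\varepsilon k}$.

\end{document}
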